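\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Surf}{\operatorname{Surf}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\ks}{\operatorname{ks}}
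\newcommand{\lk}{\operatorname{lk}}
\newcommand{\lab}{\mathrm{lab}}

\begin{document}

\title{A short proof of the classification of immersed $\Z$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Conway and Miller's classification of immersed surfaces with knot group $\Z$ in simply-connected $4$-manifolds that are closed or have boundary $S^3$. A neighborhood of such a surface is an achiral Lefschetz fibration with one singular fiber, and it is enough to compare two such neighborhoods up to homotopy. This removes the need for uniqueness theorems for normal bundles and for concordances to the Hopf link. We also correct the statement. The orbit set of Conway and Miller classifies surfaces whose sheets at the double points are labeled. Unlabeled surfaces are classified by its quotient by a finite group, and we show by example that the two counts can differ.
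\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

An \emph{immersed $\Z$-surface} in a simply-connected topological $4$-manifold is a locally flatly immersed surface whose complement has infinite cyclic fundamental group. The embedded ones were classified by Conway--Powell~\cite{CP} and Conway--Piccirillo--Powell~\cite{CPP}. Conway and Miller~\cite[Theorems 1.8 and 1.11]{CM} extended the classification to surfaces with double points, in terms of the equivariant intersection form of the exterior and an isometry of Blanchfield forms.

Our purpose is to give a simpler proof of their result, which treats closed surfaces and surfaces with boundary at the same time. The result is Theorem~\ref{thm:Main}. It includes one necessary correction to the original statement, which is explained in Remark~\ref{rem:Labels}.

\subsection{The classification}
\label{sub:Statement}

Let $N$ be a simply-connected $4$-manifold with intersection form $Q_N$. We assume either that $N$ is closed, or that $\partial N=S^3$ and a knot $K\subset S^3$ is given. Fix integers $g,c_+,c_-\geq0$ and put $c:=c_++c_-$ and $\Lambda:=\Z[t^{\pm1}]$. All surfaces in $N$ will have genus $g$, exactly $c_+$ positive and $c_-$ negative double points, and boundary $K$ (no boundary if $N$ is closed). An \emph{equivalence} between two of them is an orientation-preserving homeomorphism of $N$ that fixes $\partial N$ pointwise and carries one oriented surface onto the other.

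Put $\varepsilon_i:=1$ for $1\leq i\leq c_+$ and $\varepsilon_i:=-1$ for $c_+<i\leq c$. Two local sheets pass through each double point. A \emph{labeling} numbers these sheets by $1,\ldots,2c$ so that sheets $2i-1$ and $2i$ meet in a double point of sign $\varepsilon_i$. Any two labelings differ by an element of
\[
\mathfrak S:=(\Z/2\wr S_{c_+})\times(\Z/2\wr S_{c_-})\subset S_{2c}.
\]
For a hermitian form $\lambda$ over $\Lambda$, let $\Surf_\lambda$ be the set of equivalence classes of immersed $\Z$-surfaces whose exterior has equivariant intersection form isometric to $\lambda$. Define $\Surf^{\lab}_\lambda$ in the same way, using labeled surfaces and label-preserving equivalences. Thus $\Surf_\lambda=\Surf_\lambda^{\lab}/\mathfrak S$.

Let $\Sigma$ be a genus $g$ surface that is closed if $N$ is closed, and has one boundary circle otherwise. Fix disjoint orientation-preserving embeddings $\alpha_1,\ldots,\alpha_{2c}\colon D^2\hookrightarrow\intt\Sigma$. Among the orientation-preserving homeomorphisms of $\Sigma$ that fix $\partial\Sigma$ pointwise, consider the groups
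\begin{align*}
\Homeo_\alpha&:=\{\theta\mid\theta\circ\alpha_k=\alpha_k\text{ for all }k\},\\
\Homeo_{[\alpha]}&:=\{\theta\mid\text{there is }\sigma\in\mathfrak S\text{ with }\theta\circ\alpha_k=\alpha_{\sigma(k)}\text{ for all }k\}.
\end{align*}
By the classification of surfaces, $\Homeo_{[\alpha]}/\Homeo_\alpha=\mathfrak S$.

Let $P$ be the result of plumbing $\Sigma\times S^1$ to itself along the disks $\alpha_k$, with signs $\varepsilon_i$. Put $Y:=P$ if $N$ is closed, and otherwise put $Y:=E_K\cup P$, where $E_K$ is the knot exterior. In~\cite{CM}, this manifold is called $P_{U,g}(c_+,c_-)$ and $P_{K,g}(c_+,c_-)$ respectively. It has a Blanchfield form $\Bl_Y$. A nondegenerate form $\lambda$ has a boundary linking form $\partial\lambda$, and $\lambda$ \emph{presents} $\Bl_Y$ if the set of isometries $\Iso(\partial\lambda,-\Bl_Y)$ is nonempty. The groups $\Aut(\lambda)$ and $\Homeo_{[\alpha]}$ act on this set by precomposition and postcomposition. Details are given in Sections~\ref{sec:Plumbed} and~\ref{sec:Fillings}.

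\begin{theorem}
\label{thm:Main}
For a nondegenerate hermitian form $\lambda$ over $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ presents $\Bl_Y$ and $\lambda(1)\cong Q_N\oplus(0)^{\oplus 2g+c}$;
\item $\Surf_\lambda$ is nonempty.
\end{enumerate}
When these conditions hold, there are bijections
\begin{align}
\Surf^{\lab}_\lambda&\xrightarrow{\ \approx\ }\frac{\Iso(\partial\lambda,-\Bl_Y)}{\Aut(\lambda)\times\Homeo_\alpha},\label{eq:Labeled}\\
\Surf_\lambda&\xrightarrow{\ \approx\ }\frac{\Iso(\partial\lambda,-\Bl_Y)}{\Aut(\lambda)\times\Homeo_{[\alpha]}}.\label{eq:Unlabeled}
\end{align}
Write $G$ for $\Homeo_\alpha$ or $\Homeo_{[\alpha]}$. A choice of one isometry $\partial\lambda\cong-\Bl_Y$ identifies the corresponding target with
\begin{equation}
\label{eq:Targets}
\frac{\Aut(\Bl_Y)}{\Aut(\lambda)\times G}\quad\text{if $N$ is closed,}\qquad
\frac{(\Aut(\Bl_P)/G)\times\Aut(\Bl_K)}{\Aut(\lambda)}\quad\text{if $\partial N=S^3$.}
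\end{equation}
\end{theorem}

\begin{remark}
\label{rem:Labels}
The existence criterion and the target of~\eqref{eq:Labeled} are exactly those of \cite[Theorems~1.8, 1.11, 5.3 and~5.4]{CM}. There, however, the domain of~\eqref{eq:Labeled} is stated to be $\Surf_\lambda$. Read literally, that statement is false: Examples~\ref{ex:Disk} and~\ref{ex:Sphere} disprove it in $D^4$ and in $S^4$. Labels enter the argument of~\cite{CM} tacitly in the proof of Proposition~12.9 of that paper, where an arbitrary equivalence is taken to match up the numbered double point charts of two immersions. Theorem~\ref{thm:Main} contains both possible repairs: \eqref{eq:Labeled} keeps the orbit set and~\eqref{eq:Unlabeled} keeps the set of surfaces. Since $\Surf_\lambda$ is a quotient of $\Surf_\lambda^{\lab}$, the correction does not affect the existence results, uniqueness results or upper bounds that are deduced in~\cite{CM}.
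\end{remark}

\subsection{Proof strategy and earlier work}
\label{sub:Strategy}

The overall plan is that of~\cite{CP,CPP,CM}, and goes back to Boyer's work on surfaces with simply-connected complement~\cite{Boyer}. One classifies the exteriors, and then recovers $N$ by gluing in a neighborhood of the surface. We quote three theorems on topological $4$-manifolds, all of which are also quoted in~\cite{CM}: existence of normal bundles, Freedman's classification, and the classification of $4$-manifolds with boundary and fundamental group $\Z$. They are stated in Section~\ref{sub:Input}. No result of~\cite{CM} is used.

The difficulty is that identifying the boundary of the exterior with $Y$ requires choices. Conway and Miller prove that different choices lead to exteriors that are homeomorphic rel.\ boundary. Away from the double points they use uniqueness of normal bundles. Near the double points they need uniqueness of $\Z^2$-concordances to the Hopf link, which they obtain from the surgery sequence, the Farrell--Jones conjecture for $\Z^2$ and the $s$-cobordism theorem. They then construct mutually inverse maps between a set of immersions and a set of $4$-manifolds. This occupies Sections~12--15 and the appendix of~\cite{CM}.

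Our observation is that the classifying invariant is homological, so that a degree one \emph{map} can take the place of this homeomorphism. Such a map is obtained by shrinking one neighborhood into the other and retracting (Proposition~\ref{prop:Compare}). Its effect on the Alexander module is easy to control because $P$ fibers over the circle: it is a symplectic automorphism of the homology of the fiber that fixes the vanishing cycles. All such automorphisms come from $\Homeo_\alpha$, which is divided out in any case. The fibration also replaces the cellular homology calculations of~\cite{CM}, and a circle-valued map on the complement replaces their Euler number and framing arguments.

The individual tools are classical. For the local model of a Lefschetz fibration, see~\cite[Chapter~8]{GS}. Nesting neighborhoods in order to compare them is an old device, see for instance~\cite{Kwun}. The Dehn twists in Lemma~\ref{lem:Twists} are essentially those that Conway and Miller use for their applications~\cite[Section~8.3]{CM}.

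\subsection*{Organization}
Section~\ref{sec:Plumbed} describes the plumbed manifolds as fibrations. Section~\ref{sec:Fillings} concerns the fillings of $Y$. Section~\ref{sec:Neighborhoods} constructs and compares neighborhoods of a surface. Section~\ref{sec:Proof} proves Theorem~\ref{thm:Main}. Section~\ref{sec:Examples}, which is not needed for the proof, contains the two examples.

\subsection*{Conventions}
Manifolds are topological, compact, connected and oriented. Immersions are proper and locally flat, and their only singularities are interior transverse double points. Forms are defined on finitely generated free modules. When $N$ is closed, every mention of $K$, $E_K$ or $\partial\Sigma$ is to be ignored. Since $N$ is simply-connected, the group of an immersed $\Z$-surface $S$ is generated by an oriented meridian, and we write $\lk\colon\pi_1(N\setminus S)\to\Z$ for the resulting isomorphism. Every exterior of $S$ is a deformation retract of $N\setminus S$, so they all have the same equivariant intersection form.

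\section{Plumbed manifolds as fibrations}
\label{sec:Plumbed}

In this section we build a model $W$ for the neighborhood of a surface, together with a map to the disk (Section~\ref{sub:Model}). We then read off the Alexander module of $Y$ and the action of $\Homeo_\alpha$ on it (Section~\ref{sub:Alexander}).

\subsection{The model}
\label{sub:Model}

Let $\Sigma^\circ$ be $\Sigma$ with the interiors of the disks $\alpha_k(D^2)$ removed.

\begin{construction}[The $4$-manifold $W$]
\label{cons:W}
For $i=1,\ldots,c$, let $C_i$ be a copy of
\[
\{(z,w)\in\C^2\mid |z|\leq2,\ |w|\leq2,\ |zw|\leq1\}.
\]
Define $p\colon C_i\to D^2$ by $p(z,w)=zw$ if $\varepsilon_i=1$ and by $p(z,w)=\overline{zw}$ if $\varepsilon_i=-1$. Form $W$ by gluing each $C_i$ to $\Sigma^\circ\times D^2$ along two solid tori, according to
\[
(z,w)\sim
\begin{cases}
(\alpha_{2i-1}(z/2),\,p(z,w))&\text{if }|z|=2,\\
(\alpha_{2i}(w/2),\,p(z,w))&\text{if }|w|=2.
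\end{cases}
\]
The projection $\Sigma^\circ\times D^2\to D^2$ extends $p$ to a map $p\colon W\to D^2$. Put
\[
S_0:=p^{-1}(0),\qquad P:=p^{-1}(S^1),\qquad F:=p^{-1}(1).
\]
Then $\partial W=P\cup(\partial\Sigma\times D^2)$. The product orientation of $\Sigma^\circ\times D^2$ extends over $C_i$ as $\varepsilon_i$ times the complex orientation. Hence $S_0$ is an immersed copy of $\Sigma$ with a double point of sign $\varepsilon_i$ at the origin of $C_i$. We label the $z$-axis of $C_i$ by $2i-1$ and the $w$-axis by $2i$.
\end{construction}

Let points of $\Sigma^\circ\times D^2$ move along the radii of $D^2$. Let points of $C_i\setminus S_0$ move so that the arguments of $z$ and $w$ are constant and $(|z|,|w|)$ stays on a line through $(2,2)$. These rules agree on the overlaps. They exhibit $W$ as the mapping cylinder of a map $P\to S_0$, with cylinder coordinate $|p|$. In particular $W$ deformation retracts onto $S_0$, and
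\begin{equation}
\label{eq:Collar}
W\setminus S_0=P\times(0,1].
\end{equation}
We write $\rho\colon W\setminus S_0\to P$ for the projection. It maps $C_i\setminus S_0$ into itself.

\begin{construction}[The $3$-manifold $Y$]
\label{cons:Y}
Use the Seifert framing to identify $\partial\Sigma\times D^2$ with a tubular neighborhood of $K$, respecting the orientations of $S^3$ and $K$. Put $Y:=E_K\cup P$, where $E_K$ is oriented as a subset of $S^3$ and $P$ is oriented oppositely to $\partial W$. Let $\varphi\colon\pi_1(Y)\to\Z$ be the epimorphism given by $p_*$ on $P$ and by linking number with $K$ on $E_K$. It defines homology with coefficients in $\Lambda$.
\end{construction}

\begin{construction}[The action of $\Homeo_{[\alpha]}$]
\label{cons:Action}
For $\theta\in\Homeo_{[\alpha]}$, define $\widehat\theta\colon W\to W$ to be $\theta\times\id$ on $\Sigma^\circ\times D^2$. If $\theta$ takes the $i$-th pair of disks to the $j$-th pair, then $\widehat\theta$ maps $C_i$ to $C_j$, by $(z,w)\mapsto(z,w)$ if the order of the pair is kept and by $(z,w)\mapsto(w,z)$ if it is reversed. This homeomorphism preserves $p$ and the orientation. Extended by the identity of $E_K$, it gives a homeomorphism of $Y$. The equation $p\circ\widehat\theta=p$ singles out a lift to the infinite cyclic cover, and hence an automorphism $\widehat\theta_*$ of $H_1(Y;\Lambda)$.
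\end{construction}

\begin{remark}
Each $P\cap C_i$ is a thickened torus. Collapsing its interval factor describes $P$ as the quotient of $\Sigma^\circ\times S^1$ by $(\alpha_{2i-1}(x),u)\sim(\alpha_{2i}(\overline{x}u^{\varepsilon_i}),u)$ for $x,u\in S^1$. This is the plumbed manifold of~\cite[Remark~2.5]{CM}. The genus and plumbing loops of that paper lie in the image of $\Sigma^\circ\times\{1\}$, so $\varphi$ is the coefficient system used there. The action of $\Homeo_\alpha$ is also the same.
\end{remark}

\subsection{The Alexander module}
\label{sub:Alexander}

The surface $F$ is the union of $\Sigma^\circ=\Sigma^\circ\times\{1\}$ and the annuli $\{zw=1\}\subset C_i$, so it has genus $g+c$. The cores of these annuli are the \emph{vanishing cycles}
\[
\delta_i:=\{(z,\overline z)\mid z\in S^1\}\subset C_i.
\]
The map $F\to S_0$ collapses each $\delta_i$ to a point, so $\pi_1(F)\to\pi_1(W)$ is onto.

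Choose a one-holed genus $g$ subsurface $\Sigma'\subset\intt\Sigma^\circ$ with standard curves $a_1,b_1,\ldots,a_g,b_g$. Choose disjoint simple closed curves $\omega_i\subset F\setminus\Sigma'$ such that $\omega_i$ crosses the $i$-th annulus once and misses the others. Orient them so that $\langle\omega_i,\delta_i\rangle=1$, where the brackets denote the intersection form of $F$. The classes $a_k,b_k,\omega_i,\delta_i$ form a symplectic basis of $H_1(F)$.

\begin{lemma}
\label{lem:Alexander}
We have $H_1(P;\Lambda)=H_1(F)$, with $t\delta_i=\delta_i$ and $(t-1)^2=0$. The inclusions induce
\[
H_1(Y;\Lambda)=H_1(F)\oplus H_1(E_K;\Lambda).
\]
In particular this module is torsion. Moreover $\Aut(\Bl_Y)=\Aut(\Bl_P)\times\Aut(\Bl_K)$.
\end{lemma}

\begin{proof}
The map $p\colon P\to S^1$ is a bundle with fiber $F$. It is a product on $\Sigma^\circ\times S^1$, and the coordinate $z$ trivializes it on $P\cap C_i$. The two trivializations agree along $|z|=2$ and differ along $|w|=2$ by a full rotation, whose direction is given by $\varepsilon_i$. So the monodromy is a product of Dehn twists, one about each $\delta_i$. The infinite cyclic cover is $F\times\R$ and, up to one overall sign,
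\begin{equation}
\label{eq:Monodromy}
(t-1)x=\pm\sum_i\varepsilon_i\langle x,\delta_i\rangle\delta_i\qquad\text{for }x\in H_1(F).
\end{equation}
This gives the first sentence. The cover of $\partial P$ is connected, and its first homology is generated by a longitude. This longitude bounds a lift of $F$ on one side and a lift of a Seifert surface on the other, so the Mayer--Vietoris sequence gives the splitting.

As $t-1$ acts invertibly on the Alexander module of a knot, the two summands are the kernel and the image of $(t-1)^2$. They are therefore preserved by every automorphism, and orthogonal by sesquilinearity. The Blanchfield pairing of two cycles is computed from a chain bounded by a multiple of one of them. For cycles in the cover of $P$ or of $E_K$, this chain can be taken in the same piece. Hence $\Bl_Y=\Bl_P\oplus\Bl_K$, and the last assertion follows.
\end{proof}

In this splitting, $\widehat\theta_*$ is $(\widehat\theta|_F)_*\oplus\id$. We now determine the possible first components.

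\begin{lemma}
\label{lem:Twists}
An automorphism $A$ of $H_1(F)$ is induced by an element of $\Homeo_\alpha$ if and only if it preserves the intersection form and fixes every $\delta_i$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. For the converse, let $\Gamma$ be the image of $\Homeo_\alpha$, let $H$ be the span of the $a_k,b_k$, and let $\Delta$ be the span of the $\delta_i$. Homeomorphisms supported in $\Sigma'$ show that $\Gamma$ contains $\Sp(H)$~\cite[Theorem~6.4]{FM}. Dehn twists show that $\Gamma$ contains the transvection $T_v(x)=x+\langle x,v\rangle v$ whenever $v$ is represented by a simple closed curve in $\intt\Sigma^\circ$. This applies to $v=\delta_i$. By taking band sums, it also applies to $v=\delta_i+\delta_j$ for $i\neq j$, and to $v=y+\delta_i$ for $y\in\{a_k,b_k\}$.

We postcompose $A$ with elements of $\Gamma$ until it lies in $\Gamma$. By hypothesis, $A\omega_i-\omega_i$ belongs to $\Delta^\perp=H\oplus\Delta$. Since
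\[
T_{y+\delta_i}T_y^{-1}(x)\equiv x+\langle x,\delta_i\rangle y\pmod\Delta,
\]
we can remove the $H$-component of each $A\omega_i$ in turn. Now $A\omega_i=\omega_i+\sum_jn_{ij}\delta_j$, and $n_{ij}=n_{ji}$ because $\langle A\omega_i,A\omega_j\rangle=0$. Powers of the $T_{\delta_i+\delta_j}$ remove the off-diagonal entries of $(n_{ij})$, and powers of the $T_{\delta_i}$ then remove the diagonal ones. At this point $A$ fixes all $\omega_i$ and $\delta_i$, so it lies in $\Sp(H)$.
\end{proof}

\section{$\Z$-fillings of $Y$}
\label{sec:Fillings}

This section states the theorems that we quote (Section~\ref{sub:Input}) and proves two homological lemmas about $4$-manifolds with boundary $Y$ (Section~\ref{sub:Homology}).

\subsection{Input from $4$-manifold topology}
\label{sub:Input}

A \emph{tubular neighborhood} of a proper submanifold is an embedded copy of the unit disk bundle of a normal vector bundle. It meets the ambient boundary exactly in the part lying over the boundary of the submanifold, and the complement of the open disk bundle is a manifold.

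\begin{theorem}[{Freedman--Quinn~\cite[Section~9.3]{FQ}}]
\label{thm:Normal}
For a proper, locally flat, embedded surface in a $4$-manifold, every tubular neighborhood of its boundary extends to a tubular neighborhood of the surface.
\end{theorem}

We write $\ks$ for the Kirby--Siebenmann invariant. It vanishes on smoothable manifolds and is additive under gluing along codimension zero parts of the boundary; see~\cite[Section~10.2]{FQ} and~\cite{FNOP}.

\begin{theorem}[{Freedman~\cite{Freedman}, \cite[Section~10.1]{FQ}}]
\label{thm:Freedman}
Let $M$ be a simply-connected $4$-manifold with $\partial M=\partial N$ and $Q_M\cong Q_N$. If these forms are odd, assume that $\ks(M)=\ks(N)$. Then there is an orientation-preserving homeomorphism $M\to N$ that is the identity on the boundary.
\end{theorem}

A \emph{$\Z$-filling} is a $4$-manifold $V$ with an oriented identification $\partial V=Y$ and an identification $\pi_1(V)=\Z$ under which the inclusion of the boundary induces $\varphi$. The module $H_2(V;\Lambda)$ is then free, and the equivariant intersection form $\lambda_V$ is nondegenerate~\cite[Lemma~3.2]{CP}.

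For a nondegenerate hermitian form $\lambda$ with adjoint $\widehat\lambda$, the linking form $\partial\lambda$ is defined on $\coker\widehat\lambda$. If $\lambda$ has matrix $A$, it is given by $(x,y)\mapsto x^TA^{-1}\overline y\in\Q(t)/\Lambda$. An isometry $\varpi$ of hermitian forms induces an isometry $\partial\varpi$ of their linking forms, by way of the inverse of its dual. For a $\Z$-filling $V$, duality identifies $H_2(V,\partial V;\Lambda)$ with $H_2(V;\Lambda)^*$, and the connecting homomorphism of the pair induces an isometry $D_V\colon\partial\lambda_V\to-\Bl_{\partial V}$~\cite[Proposition~3.5]{CP}. Given an isometry $\varpi\colon\lambda\to\lambda_V$, the class
\[
b(V):=[D_V\circ\partial\varpi]\in\Iso(\partial\lambda,-\Bl_Y)/\Aut(\lambda)
\]
does not depend on $\varpi$. Choices of lifts to infinite cyclic covers do not affect it either, since multiplication by $t$ belongs to $\Aut(\lambda)$. Finally, $\lambda$ is \emph{even} if every $\lambda(x,x)$ has the form $a+\overline a$ with $a\in\Lambda$, and \emph{odd} otherwise.

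\begin{theorem}[{\cite[Theorem~1.10]{CP}, \cite[Theorem~1.3]{CPP}}]
\label{thm:CPP}
Let $Y$ be any closed $3$-manifold with an epimorphism $\varphi\colon\pi_1(Y)\to\Z$ whose Alexander module is torsion, and let $\lambda$ present $\Bl_Y$. Fix $b\in\Iso(\partial\lambda,-\Bl_Y)/\Aut(\lambda)$ and, if $\lambda$ is odd, $e\in\Z/2$. Then there is a $\Z$-filling $V$ with $\lambda_V\cong\lambda$, with $b(V)=b$ and, if $\lambda$ is odd, with $\ks(V)=e$. It is unique up to homeomorphisms that restrict to the identity of $Y$.
\end{theorem}

\subsection{Homology calculations}
\label{sub:Homology}

The first lemma serves for both directions of the existence criterion.

\begin{lemma}
\label{lem:Glue}
Let $V$ be a $\Z$-filling and put $M:=V\cup_PW$. Then $M$ is simply-connected, $\partial M=\partial N$, $\ks(M)=\ks(V)$, and $\lambda_V(1)\cong Q_M\oplus(0)^{\oplus2g+c}$.
\end{lemma}

\begin{proof}
The group $\pi_1(V)$ is generated by a circle $\{x\}\times S^1\subset P$, which bounds a disk in $W$. The group $\pi_1(W)$ is generated by loops in $F$, which are trivial in $V$ because $\varphi$ vanishes on them. So $\pi_1(M)=1$. The boundary of $M$ is empty or equal to $E_K\cup(\partial\Sigma\times D^2)=S^3$. Since $W$ is smoothable, $\ks(M)=\ks(V)$.

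Excision and duality give $H_i(M,V)\cong H_i(W,P)\cong H^{4-i}(S_0,\partial S_0)$. This group is $\Z^{2g+c}$ for $i=3$ and $\Z$ for $i=2$. As $H_3(M)=H_1(M)=0$, the sequence of the pair $(M,V)$ reads
\[
0\to\Z^{2g+c}\to H_2(V)\to H_2(M)\to\Z\to H_1(V)\to0.
\]
Since $H_1(V)=\Z$, the map $H_2(V)\to H_2(M)$ is onto. It preserves intersection numbers, and it splits because $H_2(M)$ is free. Hence $Q_V\cong Q_M\oplus(0)^{\oplus2g+c}$. Finally $H_1(V;\Lambda)=0$, so the Wang sequence gives $H_2(V)=H_2(V;\Lambda)/(t-1)$, and therefore $Q_V=\lambda_V(1)$.
\end{proof}

The second lemma is what allows us to use maps instead of homeomorphisms.

\begin{lemma}
\label{lem:Natural}
Let $r\colon(V_0,\partial V_0)\to(V_1,\partial V_1)$ be a degree one map of $\Z$-fillings, which need not respect the identifications with $Y$. Suppose that $r\colon V_0\to V_1$ is a homotopy equivalence inducing the identity of $\Z$. Then $r_*\colon\lambda_{V_0}\to\lambda_{V_1}$ is an isometry, and $D_{V_1}\circ\partial(r_*)=(r|_{\partial V_0})_*\circ D_{V_0}$.
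\end{lemma}

\begin{proof}
For $x\in H^2(V_1;\Lambda)$ we have $r_*(r^*x\cap[V_0])=x\cap[V_1]$. So under duality, the map that $r$ induces on $H_2(-,\partial;\Lambda)$ is the inverse of the dual of the isomorphism that it induces on $H_2(-;\Lambda)$. The two assertions now express the naturality of the two arrows in $H_2(V_i;\Lambda)\to H_2(V_i,\partial V_i;\Lambda)\to H_1(\partial V_i;\Lambda)$.
\end{proof}

\section{Model neighborhoods}
\label{sec:Neighborhoods}

The aim of this section is to attach an element of the target of~\eqref{eq:Labeled} to a labeled immersed $\Z$-surface $S\subset N$. Section~\ref{sub:Existence} shows that $S$ has a neighborhood of the following kind, and Section~\ref{sub:Compare} compares any two of them.

\begin{definition}
\label{def:Model}
A \emph{model neighborhood} of $S$ is an orientation-preserving embedding $\iota\colon W\to N$ such that
\begin{enumerate}
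\item $\iota(S_0)=S$, respecting orientations and labels;
\item $\iota^{-1}(\partial N)=\partial\Sigma\times D^2$, and on this set $\iota$ is the identification of Construction~\ref{cons:Y};
\item $V_\iota:=N\setminus\iota(W\setminus P)$ is a manifold with boundary $E_K\cup\iota(P)$;
\item $\lk\circ\,\iota_*=\varphi$ on $\pi_1(P)$.
\end{enumerate}
\end{definition}

By~\eqref{eq:Collar}, the exterior $V_\iota$ is a deformation retract of $N\setminus S$. The retraction $r_\iota$ is given outside $V_\iota$ by $\iota\circ\rho\circ\iota^{-1}$. The homeomorphism $\id\cup\,\iota^{-1}\colon\partial V_\iota\to Y$ makes $V_\iota$ into a $\Z$-filling, and $N=V_\iota\cup_PW$.

\subsection{Existence}
\label{sub:Existence}

The framing of the normal bundle will be supplied by a standard fact.

\begin{lemma}
\label{lem:Average}
Let $Z$ be the total space of a principal $S^1$-bundle, and let $\ell\colon Z\to S^1$ have degree one on each fiber. Then $\ell$ is homotopic to an equivariant map, by a homotopy that is constant on every fiber on which $\ell$ is already equivariant.
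\end{lemma}

\begin{proof}
There is a unique continuous $\beta\colon Z\times S^1\to\R$ with $\ell(uy)=u\,\ell(y)e^{i\beta(y,u)}$ and $\beta(y,1)=0$. By uniqueness, $\beta(vy,u)=\beta(y,uv)-\beta(y,v)$. The mean value $m(y)$ of $\beta(y,-)$ therefore satisfies $m(vy)=m(y)-\beta(y,v)$. So $\ell e^{im}$ is equivariant, and $\ell e^{ism}$ for $s\in[0,1]$ is the homotopy.
\end{proof}

\begin{proposition}
\label{prop:Exist}
Every labeled immersed $\Z$-surface $S$ has a model neighborhood.
\end{proposition}

\begin{proof}
Choose disjoint charts $\C^2\hookrightarrow\intt N$ at the double points in which $S$ is $\{zw=0\}$. Arrange that in the $i$-th chart, the oriented sheets $2i-1$ and $2i$ are the $z$-axis and the $w$-axis. The orientation of $N$ is then $\varepsilon_i$ times the complex orientation. These charts define $\iota$ on the $C_i$, and condition (2) defines it on $\partial\Sigma\times D^2$.

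Remove the open bidisks $\{|z|,|w|<2\}$ from $(N,S)$ and call the result $(N^\circ,S^\circ)$. The surface $S^\circ$ is properly embedded. By the classification of surfaces, we can identify it with $\Sigma^\circ$, extending the identification of boundaries given by $\iota$. By Theorem~\ref{thm:Normal}, the tubular neighborhood $\iota(\partial\Sigma^\circ\times D^2)$ of $\partial S^\circ$ extends to a tubular neighborhood $\overline\nu\subset N^\circ$ of $S^\circ$. Its circle bundle $Z\to\Sigma^\circ$ is oriented, hence principal, and $\iota$ trivializes it over $\partial\Sigma^\circ$.

Consider the $3$-manifold $P':=Z\cup\bigcup_i\iota(P\cap C_i)\subset N\setminus S$, and choose a map $\ell\colon P'\to S^1$ that induces $\lk$. The first homology of $P\cap C_i$ is generated by the meridians of the two sheets, and both $\ell\circ\iota$ and $p$ have degree one on each of them. On $\partial P$, both maps have degree one on the meridian and degree zero on the Seifert longitude. By homotopy extension, we may therefore assume that $\ell\circ\iota=p$ on $\partial P$ and on every $P\cap C_i$. In particular $\ell$ is equivariant on $\partial Z$. By Lemma~\ref{lem:Average}, we may further assume that it is equivariant on all of $Z$.

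Together with the bundle projection, $\ell$ now gives a trivialization $Z\cong\Sigma^\circ\times S^1$ that extends the one over $\partial\Sigma^\circ$. Extend it radially to $\overline\nu\cong\Sigma^\circ\times D^2$, and use this to define $\iota$ on the rest of $W$. Conditions (1) and (2) hold by construction, and (4) holds because $\ell\circ\iota=p$ on $P$. For (3), note that $V_\iota$ is obtained from the exterior of $S^\circ$ in $N^\circ$ by attaching the manifolds $\{|z|,|w|\leq2,\ |zw|\geq1\}\cong T^2\times D^2$ along Hopf link exteriors in their boundaries.
\end{proof}

\subsection{Comparing two model neighborhoods}
\label{sub:Compare}

The next proposition is the main step of the proof.

\begin{proposition}
\label{prop:Compare}
Let $\iota$ and $\iota'$ be model neighborhoods of the same labeled surface $S$, whose exterior has equivariant intersection form isometric to $\lambda$. Then $b(V_\iota)=\widehat\theta_*\circ b(V_{\iota'})$ for some $\theta\in\Homeo_\alpha$.
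\end{proposition}

\begin{proof}
Choose a round ball $B_i\subset C_i$ about each origin such that $\iota'(B_i)\subset\iota(\intt C_i)$. The compact sets $\iota'(\{|p|\leq s\})$ decrease to $S$ as $s\to0$, and $N\setminus V_\iota$ is an open neighborhood of $S$. So we can fix $0<s<1$ such that $\iota'(\{|p|\leq s\})$ misses $V_\iota$, and such that $B_i$ contains the loop $\delta_i\times\{s\}=\sqrt{s}\,\delta_i$ for every $i$. Here and below we use the coordinates~\eqref{eq:Collar}. Put $h:=\iota^{-1}\circ\iota'$, where this is defined, and
\[
\kappa\colon P\to P,\qquad\kappa(x):=\rho(h(x,s)).
\]
By Definition~\ref{def:Model}(2), $\kappa$ is the identity on $\partial P$, so it extends by the identity of $E_K$ to a map $\kappa\colon Y\to Y$. By Definition~\ref{def:Model}(4), it preserves $\varphi$. Lift it to the infinite cyclic cover, using the identity over $E_K$. On the cover $F\times\R$ of $P$, restrict this lift to $F\times\{0\}$ and project to $F$. We obtain a map $f\colon F\to F$ that is the identity on $\partial F$, and
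\[
\kappa_*=f_*\oplus\id\quad\text{on}\quad H_1(Y;\Lambda)=H_1(F)\oplus H_1(E_K;\Lambda).
\]

\smallskip\noindent
\emph{Step 1: the map $\kappa$ has degree one and $b(V_\iota)=\kappa_*\circ b(V_{\iota'})$.}
Put $V:=N\setminus\iota'(\{|p|<s\})$. This is $V_{\iota'}$ with the collar $P\times[s,1]$ attached, so it is again a $\Z$-filling and a deformation retract of $N\setminus S$. It also contains $V_\iota$. The retractions $r_\iota$ and $r_{\iota'}$ restrict to maps of pairs
\[
(V_\iota,\partial V_\iota)\xleftarrow{\ r\ }(V,\partial V)\xrightarrow{\ r'\ }(V_{\iota'},\partial V_{\iota'}).
\]
Each is a homotopy equivalence of $4$-manifolds compatible with $\lk$. Each has degree one, because it is the identity over the interior of its target. Regard their restrictions $r|$ and $r'|$ to $\partial V$ as maps to $Y$. They agree on $V\cap\partial N$, which they send into $E_K$. The remaining points of $\partial V$ have the form $\iota'(x,s)$ with $x\in P$, and such a point is sent to $\kappa(x)$ by $r|$ and to $x$ by $r'|$. Thus $r|=\kappa\circ r'|$, and so $\kappa$ has degree one. For an isometry $\varpi\colon\lambda\to\lambda_V$, Lemma~\ref{lem:Natural} gives
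\[
b(V_\iota)=[(r|)_*\circ D_V\circ\partial\varpi]=[\kappa_*\circ(r'|)_*\circ D_V\circ\partial\varpi]=\kappa_*\circ b(V_{\iota'}).
\]

\smallskip\noindent
\emph{Step 2: the map $f_*$ is a symplectic automorphism of $H_1(F)$.}
It suffices to show that $f$ has degree one, since $f^*$ then preserves the unimodular cup product form on $H^1(F,\partial F)\cong H^1(F)$. If $\partial F$ is nonempty, this holds because $f$ is the identity there. In the closed case, $[F]\in H_2(P)$ is Poincar\'e dual to $\pm\varphi$, so it has infinite order. As $\kappa$ has degree one and preserves $\varphi$, we get $[F]=\kappa_*[F]=\deg(f)\,[F]$.

\smallskip\noindent
\emph{Step 3: the map $f_*$ fixes every $\delta_i$.}
The space $C_i\setminus S_0$ is homotopy equivalent to a torus, and a loop in it is determined up to free homotopy by its linking numbers with the two axes. The embedding $h\colon B_i\to C_i$ preserves the ambient orientation. Because $\iota$ and $\iota'$ respect the same labeling, the preimage under $h$ of each oriented axis is that same oriented axis. So $h$ preserves both linking numbers, and $h(\delta_i\times\{s\})$ is freely homotopic to $\delta_i$ in $C_i\setminus S_0$. Applying $\rho$ shows that $\kappa(\delta_i)$ is freely homotopic to $\delta_i$ in $P$. In the cover this gives $f_*\delta_i=t^n\delta_i$ for some $n$, and $t^n\delta_i=\delta_i$ by Lemma~\ref{lem:Alexander}.

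\smallskip
By Steps 2 and 3 and Lemma~\ref{lem:Twists}, there is $\theta\in\Homeo_\alpha$ with $\kappa_*=\widehat\theta_*$. Step 1 completes the proof.
\end{proof}

\section{Proof of the classification theorem}
\label{sec:Proof}

We now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $S$ represent an element of $\Surf^{\lab}_\lambda$, and choose a model neighborhood $\iota$ by Proposition~\ref{prop:Exist}. The isometry $D_{V_\iota}$ shows that $\lambda$ presents $\Bl_Y$. Lemma~\ref{lem:Glue}, applied to $N=V_\iota\cup_PW$, gives $\lambda(1)\cong Q_N\oplus(0)^{\oplus2g+c}$. Since every surface can be labeled, this proves $(2)\Rightarrow(1)$.

Now assume (1). By Proposition~\ref{prop:Compare}, the class
\[
\mathbf b(S):=[b(V_\iota)]\in\Iso(\partial\lambda,-\Bl_Y)/(\Aut(\lambda)\times\Homeo_\alpha)
\]
is independent of $\iota$. If $\Phi$ is a label-preserving equivalence from $S$ to $S'$, then $\Phi\circ\iota$ is a model neighborhood of $S'$, and $\Phi$ identifies the two fillings. So $\mathbf b$ is well defined on $\Surf^{\lab}_\lambda$.

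We record the effect of reparametrizing. Let $\theta\in\Homeo_{[\alpha]}$ induce $\sigma\in\mathfrak S$, and let $\sigma S$ be $S$ with each label $k$ replaced by $\sigma(k)$. Then $\iota\circ\widehat\theta^{-1}$ is a model neighborhood of $\sigma S$. It has the same exterior as $\iota$, with the boundary identification postcomposed by $\widehat\theta$. Hence
\begin{equation}
\label{eq:Equivariant}
b(V_{\iota\circ\widehat\theta^{-1}})=\widehat\theta_*\circ b(V_\iota).
\end{equation}

\smallskip\noindent
\emph{Surjectivity.}
Given $b\in\Iso(\partial\lambda,-\Bl_Y)/\Aut(\lambda)$, Theorem~\ref{thm:CPP} provides a $\Z$-filling $V$ with $\lambda_V\cong\lambda$ and $b(V)=b$. If $\lambda$ is odd, we take $\ks(V)=\ks(N)$. By Lemma~\ref{lem:Glue}, the manifold $M:=V\cup_PW$ is simply-connected, and the nonsingular forms $Q_M$ and $Q_N$ are both isometric to the quotient of $\lambda(1)$ by its radical. If they are odd, then $\lambda$ is odd and $\ks(M)=\ks(N)$. Theorem~\ref{thm:Freedman} therefore identifies $M$ with $N$ rel.\ boundary. The image $S$ of $S_0$ is a labeled immersed surface with boundary $K$. Its complement deformation retracts onto $V$, so it is a $\Z$-surface. The inclusion of $W$ is a model neighborhood of $S$ with exterior $V$, so $\mathbf b(S)=[b]$. The target of $\mathbf b$ is nonempty by (1), so this also proves $(1)\Rightarrow(2)$.

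\smallskip\noindent
\emph{Injectivity.}
Suppose that $\mathbf b(S)=\mathbf b(S')$. By~\eqref{eq:Equivariant} with $\theta\in\Homeo_\alpha$, there are model neighborhoods $\iota$ of $S$ and $\iota'$ of $S'$ with $b(V_\iota)=b(V_{\iota'})$. By Lemma~\ref{lem:Glue}, both exteriors have Kirby--Siebenmann invariant $\ks(N)$. Theorem~\ref{thm:CPP} gives a homeomorphism $V_\iota\to V_{\iota'}$ that is the identity on $E_K$ and equals $\iota'\circ\iota^{-1}$ on $\iota(P)$. Its extension by $\iota'\circ\iota^{-1}$ over $\iota(W)$ is a label-preserving equivalence from $S$ to $S'$.

\smallskip
This establishes~\eqref{eq:Labeled}. By~\eqref{eq:Equivariant}, the bijection $\mathbf b$ is equivariant for $\mathfrak S=\Homeo_{[\alpha]}/\Homeo_\alpha$, and passing to orbits gives~\eqref{eq:Unlabeled}. Finally, fix $\psi_0\in\Iso(\partial\lambda,-\Bl_Y)$. The map $\psi\mapsto\psi\circ\psi_0^{-1}$ identifies this set with $\Aut(\Bl_Y)$. By Lemma~\ref{lem:Alexander}, the latter is $\Aut(\Bl_P)\times\Aut(\Bl_K)$, and $G$ acts on the first factor only. This gives~\eqref{eq:Targets}.
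\end{proof}

\section{Labeled and unlabeled surfaces}
\label{sec:Examples}

This section justifies Remark~\ref{rem:Labels}. In both examples, $\Surf_\lambda$ has one element while the target of~\eqref{eq:Labeled} has more than one, so that there is no bijection between them. We use that the exchange of sheets $(z,w)\mapsto(w,z)$ reverses $\delta_i$. It follows that $\Homeo_{[\alpha]}$ realizes every signed permutation of the $\delta_i$ when all double points have the same sign.

\begin{example}[Disks in $D^4$]
\label{ex:Disk}
Let $K$ be the figure eight knot. The trace of an unknotting crossing change, capped off by a standard disk, is a disk in $D^4$ with one double point. It has a single local minimum, so its knot group is generated by a meridian and it is a $\Z$-disk. Let $\lambda$ be the form of its exterior. Since $\lambda(1)\cong(0)$, this form has rank one, and $\Aut(\lambda)=\{\pm t^n\}$.

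By~\eqref{eq:Monodromy}, $H_1(F)\cong\Lambda/(t-1)^2$. The units of this ring are the elements $\pm(1+n(t-1))=\pm t^n$, so $\Aut(\Bl_P)=\{\pm t^n\}$. By Lemma~\ref{lem:Twists}, the image of $\Homeo_\alpha$ is the index two subgroup $\{t^n\}$, and so the image of $\Homeo_{[\alpha]}$ is the whole group. The Alexander module of $K$ is $\Lambda/(t^2-3t+1)\cong\Z[\tau]$, where $\tau=(1+\sqrt5)/2$ and $t=\tau^2$. The involution is Galois conjugation. Since $\Bl_K$ is nonsingular, its isometries are the units of norm one, namely the elements $\pm\tau^{2n}=\pm t^n$. Formula~\eqref{eq:Targets} now gives
\[
|\Surf_\lambda^{\lab}|=2\qquad\text{and}\qquad|\Surf_\lambda|=1.
\]
Thus the two disks counted in~\cite[Theorem~1.3 and Remark~1.4]{CM} are the two labelings of a single disk. There is a parallel in the punctured $\C P^2$, where this knot bounds two embedded $\Z$-disks up to isotopy and one up to equivalence~\cite[Theorem~1.3 and Remark~1.4]{CDM}.
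\end{example}

\begin{example}[Spheres in $S^4$]
\label{ex:Sphere}
Take $N=S^4$, $g=0$ and $(c_+,c_-)=(5,0)$. Put $q:=2-t-t^{-1}$ and $R:=\Lambda/(q)$. By~\eqref{eq:Monodromy}, $H_1(F)$ is free over $R$ with basis $\omega_1,\ldots,\omega_5$. These curves lie in disjoint one-holed tori that are preserved by the monodromy, so they are orthogonal for $\Bl_Y$. This form is hermitian and nonsingular, and the only self-conjugate units of $R$ are $\pm1$. Hence $\Bl_Y(\omega_i,\omega_i)=\pm1/q$. The sign does not depend on $i$, since $\Homeo_{[\alpha]}$ realizes every signed permutation of the $\omega_i$ modulo $t-1$.

It follows that $\Aut(\Bl_Y)$ is the unitary group of $R^5$. Setting $t=1$ maps it to the group $O(5,\Z)$ of signed permutations, and $\Homeo_{[\alpha]}$ maps onto this group. The kernel consists of the matrices $I+(t-1)B$ with $B$ integral and symmetric. By~\eqref{eq:Monodromy} and Lemma~\ref{lem:Twists}, it is the image of $\Homeo_\alpha$. So for every $\lambda$ satisfying condition (1) of Theorem~\ref{thm:Main},
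\[
|\Surf_\lambda|=1\qquad\text{and}\qquad\Surf^{\lab}_\lambda\approx O(5,\Z)/\Aut(\lambda).
\]

Hambleton and Teichner~\cite[Theorem~1]{HT} found a nonsingular hermitian $4\times4$ matrix $L$, with entries in $\Z[t+t^{-1}]$, that is not congruent over $\Lambda$ to an integer matrix. The form $L(1)$ is the standard positive definite one~\cite[Theorem~1.2]{FHMT}. After an integral change of basis, $L':=L\oplus(1)$ is thus equal to the identity matrix modulo $q$. For the appropriate sign, $\lambda:=\pm qL'$ therefore presents $\Bl_Y$, and $\lambda(1)=(0)^{\oplus5}$.

Suppose that $\Surf_\lambda^{\lab}$ has only one element. Then evaluation at $t=1$ maps $\Aut(\lambda)=\Aut(L')$ onto $O(5,\Z)$. Writing $e_1,\ldots,e_5$ for the standard basis, we find vectors $v_1,\ldots,v_5$ in the orbit of $e_5$ with $v_i(1)=e_i$ and $v_5=e_5$. They satisfy $L'(v_i,v_i)=1$. At each point of the unit circle, $L'$ is nonsingular, and hence positive definite by continuity. By the Cauchy--Schwarz inequality, the Laurent polynomial $L'(v_i,v_j)$ has absolute value at most $1$ on the circle. By Parseval's identity, it is $0$ or $\pm t^n$. For $i\neq j$ it vanishes at $t=1$, so it is $0$. Then $v_1,\ldots,v_4$ are orthonormal vectors in $e_5^\perp=L$. Their Gram determinant is a unit, so they form a basis. This contradicts the choice of $L$, and therefore $|\Surf_\lambda^{\lab}|>1$.
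\end{example}

\end{document}
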